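\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}

\title{A logarithmic systolic inequality for the number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

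\begin{abstract}
We prove that an $n$-essential simplicial complex with $N$ vertices has a non-contractible loop of at most $C_\delta N^{(2+\delta)/n}\log n$ edges, for every $\delta>0$. Thus exponentially many vertices allow only a logarithmic systole, where the known bound was linear in $n$. The logarithm is optimal up to a factor $\log\log\log n$, as we show by constructing triangulations of $\R P^n$. We also bound the growth of metric balls from below with a constant independent of the dimension. In particular, a logarithmic systole forces a vertex of exponential degree. The proof combines Morse theory on a space of Markov chains with a Cauchy--Schwarz inequality for mutual information.
\end{abstract}

\maketitle

\section{Introduction}

How long can the shortest non-contractible loop be in a triangulation of $\R P^n$ with $2^n$ vertices? Triangulations that follow the round metric give only a bounded length. The systolic inequality of Avvakumov, Balitskiy, Hubard and Karasev \cite{abhk} allows a length linear in $n$. We show that the answer is $(\log n)^{1+o(1)}$.

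The upper bound holds for all essential complexes and is a case of Theorem~\ref{theorem:main}, a systolic inequality whose constant is logarithmic in the dimension. Together with the construction in Theorem~\ref{theorem:construction}, it shows that the number of vertices needed for systole $s$ changes from subexponential to superexponential in $n$ when $s$ is about $\log n$.

Throughout, complexes are finite and connected, logarithms are natural, and $c$, $C$ denote positive absolute constants. The constants $c_\delta$, $C_\delta$ depend only on $\delta\in(0,1]$.

\subsection{The systolic inequality in high dimension}

\begin{definition}
The \emph{systole} $\sys X$ of a simplicial complex $X$ is the least number of edges in a closed edge-path that is not null-homotopic. Following Gromov \cite{gromov}, we call a space $X$ \emph{$n$-essential} if its classifying map to $K(\pi_1(X),1)$ is not homotopic to a map into the $(n-1)$-skeleton.
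\end{definition}

Examples are $\R P^n$, the torus $T^n$, and all closed aspherical $n$-manifolds. Gromov bounded the Riemannian systole of an essential manifold in terms of its volume. The analogous problem for the number of vertices $N$ was raised in \cite{chm} and solved in \cite[Theorem~1.4]{abhk} by the method of Guth \cite{guth} and Papasoglu \cite{papasoglu}: if $X$ is $n$-essential, then
\begin{equation}
\label{equation:abhk}
N\ge\binom{n+\lfloor \sys X/2\rfloor}{n},\qquad\text{and so}\qquad \sys X\le 2nN^{1/n}.
\end{equation}
Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{fhmnv} proved that $N\ge e^{c\sqrt n}$ with no assumption on the systole. Improving on \cite{aak}, they also triangulated $\R P^n$ with $e^{C\sqrt n}$ vertices. Both of these lower bounds are subexponential as long as $\sys X=o(n)$.

\begin{theorem}
\label{theorem:main}
Let $X$ be an $n$-essential simplicial complex with $N$ vertices, $n\ge2$. Then
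\[
\sys X\le C_\delta\,N^{(2+\delta)/n}\log n .
\]
If $N<e^n$, then also
\[
\sys X\le C\,\frac{\log n}{\log(n/\log N)} .
\]
\end{theorem}

In large dimensions this is stronger than \eqref{equation:abhk} for all $N\le n^{0.99n}$. The exponent $2+\delta$ cannot be replaced by a number less than $1$, and we do not know whether it can be replaced by $1$.

\begin{remark}
The bound \eqref{equation:abhk} holds for the larger class of \emph{combinatorially} $n$-essential complexes introduced in \cite{abhk}, but Theorem~\ref{theorem:main} does not. That class contains every graph that cannot be partitioned into $n$ induced forests, and hence every graph of chromatic number greater than $2n$. The random construction of Erd\H{o}s \cite{erdos} gives such graphs of girth at least $s$ on at most $n^{Cs}$ vertices. So in that class $2^n$ vertices allow systole $cn/\log n$.
\end{remark}

\subsection{Growth of metric balls}

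Let $V$ be the vertex set of $X$, let $\dist$ be the edge-distance on $V$, and put $B(x,R)=\{v\in V:\dist(x,v)\le R\}$. At scales below $\sys X/\log n$ the logarithm disappears from the estimate.

\begin{theorem}
\label{theorem:balls}
Let $X$ be an $n$-essential simplicial complex, $n\ge2$. For every positive integer $R\le \sys X/\log n$ there is a vertex $x$ with
\[
|B(x,R)|\ge (c_\delta R)^{(n-1)/(2+\delta)} .
\]
\end{theorem}

If all degrees are at most $D$, then $|B(x,R)|\le(D+1)^R$. Taking for $R$ a large constant gives the following.

\begin{corollary}
\label{corollary:degree}
An $n$-essential simplicial complex with $\sys X\ge C\log n$, $n\ge 2$, has a vertex of degree at least $e^{cn}$.
\end{corollary}

Both statements are optimal up to a constant factor in the exponent. Indeed, the Freudenthal triangulation of $\R^n/s\Z^n$, $s\ge3$, has systole $s$, all its degrees equal $2^{n+1}-2$, and its balls have at most $(2R+1)^n$ vertices.

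\subsection{Triangulations with large systole}

The next theorem shows that the logarithms in Theorem~\ref{theorem:main} and Corollary~\ref{corollary:degree} are nearly optimal.

\begin{theorem}
\label{theorem:construction}
For all $n\ge2$ and $s\ge3$ there is a triangulation of $\R P^n$ with systole at least $s$ and at most
\[
\exp\bigl(Cn^{1-1/(4s)}\log s\bigr)
\]
vertices. It is the antipodal quotient of the boundary of a centrally symmetric simplicial polytope.
\end{theorem}

Let $S(n,N)$ be the largest systole of a triangulation of $\R P^n$ with at most $N$ vertices. Let $N(n,s)$ be the least number of vertices in a triangulation of $\R P^n$ with systole at least $s$. We write $\asymp$ for equality up to absolute constant factors.

\begin{corollary}
\label{corollary:regimes}
For all sufficiently large $n$:
\begin{enumerate}
\item $S(n,N)\asymp\dfrac{\log n}{\log(n/\log N)}$ whenever $n^{0.99}\le\log N\le \dfrac{n}{\log\log n}$;
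\item $c\,\dfrac{\log n}{\log\log\log n}\le S(n,2^n)\le C\log n$;
\item $\log N(n,s)\asymp n\log s$ whenever $s\ge\log^2n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds on $S$ and the lower bound on $N(n,s)$ follow from Theorem~\ref{theorem:main}. The remaining bounds follow from Theorem~\ref{theorem:construction}. For (3) this is immediate. For (1), put $u=(\log N)/n$ and $s=\lfloor\log n/(12\log(1/u))\rfloor$. Then $8\le s\le\log n$ and $Cn^{-1/(4s)}\log s\le Cu^2\le u$. For (2), apply (1) with $\log N=n/\log\log n$.
\end{proof}

\subsection{A consequence for Riemannian polyhedra}

In the continuous setting the number of vertices becomes a covering number. The following may be compared with the inequalities of Nabutovsky \cite{nabutovsky}, whose constants are linear in $n$.

\begin{corollary}
\label{corollary:riemannian}
Suppose that a compact connected $n$-essential Riemannian polyhedron, $n\ge2$, is covered by $N$ open balls of radius $r$. Then it has a non-contractible loop of length at most $C_\delta\, r\,N^{(2+\delta)/(n-1)}\log n$.
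\end{corollary}

\subsection{The method}

We regard $X$ as a subset of the simplex $\Delta$ of probability measures on $V$. The classifying map extends to all measures that are mostly concentrated in one ball of radius less than $\sys X/4$. It is therefore enough to deform $X$, within this set, into a complex of dimension $n-1$.

To certify that a measure is concentrated, we equip it with a Markov chain that takes short steps and loses information quickly. In Section~\ref{section:information} we find a one-step condition which makes a chain on $N$ states mix in $O(\log\log N)$ steps. This is the source of the factor $\log n$. In Section~\ref{section:morse} we construct the deformation by Morse theory on a space of such chains. Section~\ref{section:essential} contains the proofs of the inequalities, and Section~\ref{section:construction} contains the construction.

The idea of using entropy and a logarithmic barrier in a Morse function, and of bounding its index by a trace, is from \cite{fhmnv}. The link between a spectral gap and a loss of entropy is modelled on the conservation of variance in stochastic localization \cite{chen-eldan}. Our one-step condition is a form of the symmetric information bottleneck \cite{fmst}, and the resampling in Lemma~\ref{lemma:resampling} is a variant of the copy trick of Zhang and Yeung \cite{zhang-yeung}. A doubly logarithmic radius of a similar kind appears in Indyk's work on nearest neighbours in $\ell_\infty$ \cite{indyk}.

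%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Using mutual information}
\label{section:information}

All random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information, and we use their standard properties freely; see \cite{cover-thomas}.

\begin{definition}
An \emph{observation} of a random variable $x$ is a random variable produced from $x$ by a stochastic matrix. Different observations of $x$ are taken to be conditionally independent given $x$. For an observation $A$, let $\|A\|$ be the least number such that
\[
I(A;Z)\le\|A\|\sqrt{I(Z;x)}\qquad\text{for every observation $Z$ of $x$.}
\]
For a pair $(x,y)$, let $\kappa(x,y)\in[0,1]$ be the least number such that
\[
I(U;W)\le\kappa(x,y)\sqrt{I(U;x)\,I(W;y)}\qquad\text{for every Markov chain $U,x,y,W$.}
\]
\end{definition}

We will show that $\kappa$ decays exponentially along a Markov chain. The first lemma bounds the information about $A$ that two other observations have in common.

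\begin{lemma}
\label{lemma:resampling}
Let $A,D_1,D_2$ be observations of $x$, and let $D=(D_1,D_2)$. Then
\[
I(A;D_1)+I(A;D_2)-I(A;D)\le2\Bigl(\|A\|^2\,I(A;D)\,I(D_1;D_2)\Bigr)^{1/3}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Xi$, and fix an integer $r\ge1$. Given $D$, draw $Z_1,\dots,Z_r$ from the conditional law of $A$ given $D$, independently of each other and of $(x,A)$. Put $Z=(Z_1,\dots,Z_r)$ and $Z_{<j}=(Z_1,\dots,Z_{j-1})$.

The variables $A,Z_1,\dots,Z_r$ are exchangeable. Moreover, $Z_{<r}$ is an observation of $x$ that is conditionally independent of $A$ given $x$, and $I(Z_{<r};x)\le I(Z_{<r};D)\le(r-1)I(A;D)$. Therefore
\[
T:=rH(A)-H(Z)=\sum_{j=1}^rI(Z_j;Z_{<j})\le rI(A;Z_{<r})\le r\|A\|\sqrt{(r-1)I(A;D)} .
\]
Since $H(Z\mid D)=rH(A\mid D)$ and $H(Z\mid D_i)\le rH(A\mid D_i)$, we have
\[
I(Z;D)=rI(A;D)-T,\qquad I(Z;D_i)\ge rI(A;D_i)-T .
\]
It follows that
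\[
r\Xi-T\le I(Z;D_1)+I(Z;D_2)-I(Z;D)=I(D_1;D_2)-I(D_1;D_2\mid Z)\le I(D_1;D_2).
\]
Taking $r=\lceil t\rceil$, we get $\Xi\le\|A\|\sqrt{t\,I(A;D)}+I(D_1;D_2)/t$ for every real $t>0$. Choose $t$ so that the two terms are equal, or pass to a limit if one of them vanishes.
\end{proof}

The next lemma is a Cauchy--Schwarz inequality, up to a logarithmic factor.

\begin{lemma}
\label{lemma:cauchy-schwarz}
Let $A,B$ be observations of $x$, and let $J\ge1$ be an integer. Suppose that
\[
\|A\|\le a,\qquad\|B\|\le b,\qquad I(A;x)\le2^Ja^2,\qquad I(B;x)\le2^Jb^2 .
\]
Then $I(A;B)\le6J^3ab$.
\end{lemma}

\begin{proof}
By symmetry we may assume $b\le a$. Let $A^{(i)}$ be a tuple of $i$ new observations of $x$, each produced by the same matrix as $A$. Put
\[
u_j=2^{-j}I\bigl(A;A^{(2^j)}\bigr),\qquad w_j=2^{-j}I\bigl(B;A^{(2^j)}\bigr).
\]
Then $u_J\le a^2$, $w_J\le ab$, and $w_0=I(A;B)$.

Let $D_1,D_2$ be the two halves of $A^{(2^{j+1})}$. Expand $I(D_1;D_2)$ by the chain rule over the entries of $D_1$. Each of the $2^j$ terms is at most $I(A;A^{(2^{j+1})})$, so
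\[
I(D_1;D_2)\le2^{2j+1}u_{j+1}.
\]
Lemma~\ref{lemma:resampling}, applied to $A,D_1,D_2$, now gives
\[
u_j\le u_{j+1}+2a^{2/3}u_{j+1}^{2/3}\le\bigl(u_{j+1}^{1/3}+a^{2/3}\bigr)^3 .
\]
Hence $u_j\le J^3a^2$ for $1\le j\le J$. The same lemma, applied to $B,D_1,D_2$, gives for $0\le j<J$
\[
w_j\le w_{j+1}+2J(ab)^{2/3}w_{j+1}^{1/3}\le\bigl(w_{j+1}^{2/3}+2J(ab)^{2/3}\bigr)^{3/2}.
\]
Thus $w_0\le(1+2J^2)^{3/2}ab\le6J^3ab$.
\end{proof}

\begin{proposition}
\label{proposition:mixing}
Let $x_0,x_1,\dots$ be a stationary Markov chain with $\kappa(x_0,x_1)\le\eta$, where $0<\eta\le1/2$. Then for every $k\ge1$
\[
\kappa(x_0,x_k)\le\bigl(5000\,\eta\log_2^3(1/\eta)\bigr)^k .
\]
\end{proposition}

\begin{proof}
Put $\Lambda=\log_2(1/\eta)\ge1$, $M=5000\Lambda^3$, and $b_k=\eta^kM^{k-1}/k^3$. Note that $b_k\ge\eta^k$. We prove $\kappa(x_0,x_k)\le b_k$ by induction; the case $k=1$ is the hypothesis.

For $k\ge2$ put $i=\lfloor k/2\rfloor$ and $j=k-i$, so that $j\le2k/3$ and $ij\ge2k^2/9$. Let $U$ and $W$ be observations of $x_0$ and $x_k$. By the Markov property they are conditionally independent observations of $x_i$. By induction, they satisfy the hypotheses of Lemma~\ref{lemma:cauchy-schwarz} with
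\[
a=b_i\sqrt{I(U;x_0)},\qquad b=b_j\sqrt{I(W;x_k)},\qquad J=\lceil2j\Lambda\rceil\le2k\Lambda .
\]
Therefore
\[
\kappa(x_0,x_k)\le48k^3\Lambda^3b_ib_j\le48\,(9/2)^3\Lambda^3\,b_k/M\le b_k .\qedhere
\]
\end{proof}

We now let the chain vary. A \emph{coupling} is a symmetric probability measure $P$ on $V\times V$. Let $\Pi$ be the simplex of couplings and $\Pi^\circ$ its interior. We always denote the marginal of $P$ by $\mu$, and a pair with law $P$ by $(x,y)$. Put $\kappa(P)=\kappa(x,y)$. For $g:V\to\R$ write $\Cov_Pg=\Cov(g(x),g(y))$, and let $\rho(P)$ be the least number such that $|\Cov_Pg|\le\rho(P)\Var_\mu g$ for all $g$. This is the norm of the self-adjoint Markov operator on the mean-zero functions in $L^2(\mu)$.

Fix two stochastic matrices, which produce $U$ from $x$ and $W$ from $y$. Then
\[
I_U=I(U;x),\qquad I_W=I(W;y),\qquad I_{UW}=I(U;W)
\]
are smooth functions on $\Pi^\circ$. For a fixed marginal $\mu$ the first two are constant and the third is convex. The next lemma shows what is left of this convexity when $\mu$ moves.

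\begin{lemma}
\label{lemma:couplings}
\begin{enumerate}
\item Let $\lambda,a>0$. The Hessian of $I_{UW}-\lambda(aI_U+a^{-1}I_W)$ is positive semidefinite at every $P\in\Pi^\circ$ with $\rho(P)\le\lambda$.
\item The function $\kappa$ is continuous on $\Pi^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Dots denote derivatives along a line through $P$. Let $p$ be the law of $(U,W)$, which depends linearly on $P$. Put $\xi=(\dot p/p)(U,W)$, $\phi=\E(\xi\mid U)$ and $\psi=\E(\xi\mid W)$. The second derivative of the entropy of $p$ is $-\sum\dot p^2/p$, while $H(U\mid x)$ and $H(W\mid y)$ are linear. Hence
\[
\ddot I_U=-\E\phi^2,\qquad\ddot I_W=-\E\psi^2,\qquad
\ddot I_{UW}=\E\xi^2-\E\phi^2-\E\psi^2=\E(\xi-\phi-\psi)^2-2\E\phi\psi .
\]
The variables $\phi,\psi$ have mean zero, and $\E\phi\psi=\E\bigl[\E(\phi\mid x)\,\E(\psi\mid y)\bigr]$. So
\[
2\E\phi\psi\le2\rho(P)\sqrt{\E\phi^2\,\E\psi^2}\le\lambda\bigl(a\,\E\phi^2+a^{-1}\E\psi^2\bigr),
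\]
as required.

(2) Suppose $P'\ge(1-t)P$ and $P\ge(1-t)P'$ entrywise, with $0<t\le1/2$. Every non-negative concave function $f$ on $\Pi$ then satisfies $(1-t)f(P)\le f(P')\le f(P)/(1-t)$. This applies to $I_U$, and to $I_U-I_{UW}=H(U\mid W)-H(U\mid x)$. Subtracting, we get $I_{UW}(P')\le I_{UW}(P)+3tI_U(P)$. The same holds with $I_W$ in place of $I_U$, and hence with their geometric mean. Thus $\kappa(P')\le(\kappa(P)+3t)/(1-t)$, and $P$ and $P'$ can be exchanged.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Using Morse theory}
\label{section:morse}

In this section $X$ is any complex with $N\ge2$ vertices. For a matrix $P$ indexed by $V$ put
\[
\ell(P)=\sum_{v,w}P(v,w)\bigl(1+\dist(v,w)\bigr).
\]
If $\mu\in X\subset\Delta$, then the product coupling $\mu\otimes\mu$ has $\ell\le2$ and $\kappa=\rho=0$.

\begin{proposition}
\label{proposition:morse}
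Let $m\ge1$ be an integer, let $0<\epsilon<1$ and $K\ge1$, and put
\[
\gamma=\frac1m\Bigl(2+\frac{10}{K\epsilon}\Bigr),\qquad
\mathcal W=\bigl\{P\in\Pi:\ \kappa(P)\le5\epsilon,\ \ \ell(P)\le5Ke^{\gamma H(\mu)}\bigr\}.
\]
Then the map $X\to\mathcal W$, $\mu\mapsto\mu\otimes\mu$, factors up to homotopy through a CW complex of dimension at most $m$.
\end{proposition}

We need a standard fact, which is used in the same way in \cite{fhmnv}.

\begin{lemma}
\label{lemma:morse}
Let $F$ be a smooth function on an open subset of an affine space, with $\{F\le c_0\}$ compact. Suppose that at every critical point in $\{F\le c_0\}$ the Hessian is positive definite on a subspace of codimension at most $m$. Then every map from a compact space to $\{F<c_0\}$ factors up to homotopy through a CW complex of dimension at most $m$.
\end{lemma}

\begin{proof}
Add a small generic linear function to get a Morse function $F_1$. By compactness, its critical points in $\{F\le c_0\}$ are close to those of $F$, so they have index at most $m$. For a suitable regular value $c_1$ slightly below $c_0$, the set $\{F<c_0,\ F_1\le c_1\}$ is compact and contains the image of the map. By \cite[\S3]{milnor}, this set has the homotopy type of a CW complex of dimension at most $m$.
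\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:morse}]
We use a second variable $Q$, ranging over the cone $\mathcal Q$ of symmetric $V\times V$ matrices with positive entries. It describes a continuous-time walk that jumps from $v$ to $w$ at rate $Q(v,w)/\mu(v)$. This walk is reversible with respect to $\mu$, and its Dirichlet form and spectral gap are
\[
\mathcal E_Q(g)=\frac12\sum_{v,w}Q(v,w)\bigl(g(v)-g(w)\bigr)^2,\qquad
\lambda(P,Q)=\min_{g\ne\mathrm{const}}\frac{\mathcal E_Q(g)}{\Var_\mu g}.
\]
We call the following smooth functions on $\Pi^\circ\times\mathcal Q$ \emph{constraints}:
\begin{align}
&\Var_\mu g-\mathcal E_Q(g),\tag{A}\\
&\pm\Cov_Pg-\epsilon\Var_\mu g,\tag{B}\\
&I_{UW}-2\epsilon\,(aI_U+a^{-1}I_W).\tag{C}
\end{align}
Here $g:V\to\R$, the number $a>0$, and the two stochastic matrices are arbitrary. All constraints of type (A) are non-positive exactly when $\lambda\ge1$. For types (B) and (C) the corresponding conditions are $\rho\le\epsilon$ and $\kappa\le4\epsilon$.

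Fix $t\in(0,1/4]$ so small that
\begin{equation}
\label{equation:t}
t+\frac{2t(N+1)}{\epsilon}\le\frac1{K\epsilon}.
\end{equation}

\emph{The function.} Put
\[
L=\ell(P)+K\ell(Q)\ge1,\qquad
\Theta=\sum_{v,w}\Bigl(\log\frac1{P(v,w)}+\frac1{Q(v,w)}\Bigr)\ge0 .
\]
For $\mu\in X$ let $\mu_\theta=(1-\theta)\mu+\theta/N$. Fix $\theta_0\in(0,1)$ such that $\ell(\mu_\theta\otimes\mu_\theta)<5/2$ for all $\mu\in X$ and $0\le\theta\le\theta_0$. Define $\iota:X\to\Pi^\circ\times\mathcal Q$ by taking both $P$ and $Q$ equal to $\mu_{\theta_0}\otimes\mu_{\theta_0}$. On $\iota(X)$ all constraints are non-positive and $L<5K$. Put $c_0=\log5K$, and choose $\nu>0$ so small that $\nu N^2\le t$ and the function
\[
F_0=\log L+\nu\Theta-\gamma H(\mu)
\]
is less than $c_0$ on $\iota(X)$.

The set $\{F_0\le c_0\}$ is compact, since $L$ and $\Theta$ are bounded on it. Consider the conditions
\begin{equation}
\label{equation:almost}
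\lambda>\frac1{1+t},\qquad\rho<2\epsilon,\qquad\kappa<4\epsilon(1+t).
\end{equation}
They are open, by Lemma~\ref{lemma:couplings}(2) and the continuity of eigenvalues. So the points of $\{F_0\le c_0\}$ at which one of them fails form a compact set $\Sigma$. At every point of $\Sigma$ some constraint is positive. Hence there are finitely many constraints $G_i$ with $\max_iG_i>0$ on $\Sigma$.

Take a smooth convex function $\chi\ge0$ that vanishes exactly on $(-\infty,0]$. After multiplying $\chi$ by a large constant, the function
\[
F=F_0+\sum_i\chi(G_i)
\]
exceeds $c_0$ on $\Sigma$. Thus $\{F\le c_0\}$ is compact, all its points satisfy \eqref{equation:almost}, and $F<c_0$ on $\iota(X)$. The projection $(P,Q)\mapsto P$ sends $\{F\le c_0\}$ into $\mathcal W$. Its composition with $\iota$ is homotopic in $\mathcal W$ to $\mu\mapsto\mu\otimes\mu$, through the maps $\mu\mapsto\mu_\theta\otimes\mu_\theta$. By Lemma~\ref{lemma:morse}, it remains to examine the Hessian at a critical point $(P,Q)$ in $\{F\le c_0\}$.

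\emph{The multipliers.} At such a point put $w_i=\chi'(G_i)\ge0$, so that $w_i>0$ only if $G_i>0$. For constraints of types (A) and (B), let $g_i$ be the function that appears in $G_i$. We claim that
\begin{equation}
\label{equation:trace}
\sum_{\mathrm{(A),(B)}}w_i\Var_\mu g_i\le1+\frac5{K\epsilon}=\frac{\gamma m}2 .
\end{equation}

First differentiate $F$ in the direction that rescales $Q$. The derivative of $\log L$ is at most $1$, that of $\Theta$ is negative, and that of a constraint of type (A) is $-\mathcal E_Q(g_i)$. The other terms are constant. Hence $\sum_{\mathrm{(A)}}w_i\mathcal E_Q(g_i)\le1$, and by \eqref{equation:almost}
\begin{equation}
\label{equation:A}
\sum_{\mathrm{(A)}}w_i\Var_\mu g_i\le1+t .
\end{equation}

Next, take $(x,y)$ with law $P$ and run independent copies of the continuous-time walk from $x$ and from $y$ for unit time. The law $\widetilde P$ of the endpoints is a coupling with marginal $\mu$, and
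\[
\rho(\widetilde P)\le e^{-2\lambda}\rho(P)\le\epsilon/2,\qquad
\kappa(\widetilde P)\le\kappa(P),\qquad
\ell(\widetilde P)\le\ell(P)+2\ell(Q).
\]
The first estimate uses $\lambda\ge4/5$ and $\rho(P)<2\epsilon$. The second is the data processing inequality. The third holds because the expected total length of the jumps of each walk is $\sum Q(v,w)\dist(v,w)$. Put
\[
P'=\frac{\widetilde P+t\,\mu\otimes\mu}{1+t}.
\]
Then $\rho(P')\le\epsilon/2$ and $\ell(P')\le\ell(P)+2\ell(Q)+tN$. Since $I_{UW}$ is convex for a fixed marginal and vanishes at $\mu\otimes\mu$, we also have $\kappa(P')\le\kappa(P)/(1+t)\le4\epsilon$.

Differentiate $F$ in the direction $P'-P$, keeping $Q$ fixed. The marginal does not change, so neither do $H(\mu)$ and the constraints of type (A). The derivative of $\log L$ is at most $2/K+tN$. The derivative of $\nu\Theta$ is $\nu\sum(1-P'/P)\le t$. The constraints of types (B) and (C) are convex on the segment from $P$ to $P'$, so when $w_i>0$ the derivative of $G_i$ is at most $G_i(P')$. This is at most $-\frac\epsilon2\Var_\mu g_i$ for type (B), and at most $0$ for type (C). As the total derivative is zero,
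\begin{equation}
\label{equation:B}
\frac\epsilon2\sum_{\mathrm{(B)}}w_i\Var_\mu g_i\le\frac2K+t(N+1).
\end{equation}
Now \eqref{equation:trace} follows from \eqref{equation:t}, \eqref{equation:A} and \eqref{equation:B}.

\emph{The Hessian.} Take a nonzero tangent vector $(\dot P,\dot Q)$, and write $\dot\mu=h\mu$, so that $h$ has mean zero. Inner products and norms below are those of $L^2(\mu)$. The second derivative of $H(\mu)$ is $-\|h\|^2$, that of $\log L$ is $-(\dot L/L)^2$, and that of $\Theta$ is positive.

Both $\Var_\mu g$ and $\Cov_Pg$ have second derivative $-2\langle g,h\rangle^2$. So $\ddot G_i\ge-2\langle g_i,h\rangle^2$ for types (A) and (B). For type (C) we have $\ddot G_i\ge0$, by Lemma~\ref{lemma:couplings}(1) and the bound $\rho<2\epsilon$. Since $\chi''\ge0$,
\[
\ddot F>-(\dot L/L)^2+\gamma\|h\|^2-q(h),\qquad\text{where}\quad
q(h)=2\sum_{\mathrm{(A),(B)}}w_i\langle g_i,h\rangle^2 .
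\]
The form $q$ is positive semidefinite, and by \eqref{equation:trace} its trace on the mean-zero functions is at most $\gamma m$. So at most $m-1$ of its eigenvalues exceed $\gamma$. If $h$ is orthogonal to the corresponding eigenvectors and $\dot L=0$, then $\ddot F>0$. These are at most $m$ linear conditions on $(\dot P,\dot Q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Using the essentiality assumption}
\label{section:essential}

We deduce all the inequalities of the introduction from one statement about coverings. By a \emph{$\Gamma$-covering} $\widetilde X\to X$ we mean a principal bundle with a discrete group $\Gamma$. It is \emph{$n$-essential} if its classifying map $X\to K(\Gamma,1)$ is not homotopic to a map into the $(n-1)$-skeleton. Its \emph{systole} is the least length of a closed edge-path in $X$ whose lifts are not closed. For the universal cover these are the earlier notions.

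\begin{theorem}
\label{theorem:general}
Let $X$ have an $n$-essential $\Gamma$-covering with systole $s$, $n\ge2$. Let $R$ be a positive integer, and put
\[
\beta=\max_{x\in V}|B(x,R)|,\qquad\tau=\frac{\log\beta}{n-1}.
\]
If $R\ge C_\delta e^{(2+\delta)\tau}$, then
\[
s\le C_\delta e^{(2+\delta)\tau}\,\frac{\log n}{\log(2+1/\tau)} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main} assuming Theorem~\ref{theorem:general}]
Take $R$ very large, so that $\beta=N$. If $N<e^n$, then $\tau<2$ and $2+1/\tau\ge n/\log N$, which gives the second inequality. For the first, use $\delta/2$ in place of $\delta$. We have $(2+\delta/2)/(n-1)\le(2+\delta)/n$ for $n\ge6/\delta$, and the smaller values of $n$ are covered by \eqref{equation:abhk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:balls} assuming Theorem~\ref{theorem:general}]
Either $R<C_\delta e^{(2+\delta)\tau}$, or Theorem~\ref{theorem:general} applies and gives $R\le s/\log n\le2C_\delta e^{(2+\delta)\tau}$. In both cases $\beta\ge(R/(2C_\delta))^{(n-1)/(2+\delta)}$.
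\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:riemannian} assuming Theorem~\ref{theorem:general}]
Let $Y$ be the polyhedron. We may assume that all its loops of length at most $4r$ are contractible. Lifting shortest paths from the centres trivializes the universal cover over each ball, with constant transition functions. These define a $\pi_1(Y)$-covering of the nerve $X$ of the family of balls. Its pullback under a partition-of-unity map $Y\to X$ is the universal cover of $Y$, so it is $n$-essential. A closed path of $s$ edges in $X$ whose lifts are not closed gives a non-contractible loop in $Y$ of length at most $2rs$. It remains to apply Theorem~\ref{theorem:general} with $R$ very large.
\end{proof}

\begin{lemma}
\label{lemma:extension}
Let $X$ have a $\Gamma$-covering with systole $s$, and let $1\le r<s/4$. Then the covering extends to the open set
\[
\Omega(r)=\{\mu\in\Delta:\ \mu(B(x,r))>2/3\text{ for some }x\in V\}\supset X .
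\]
\end{lemma}

\begin{proof}
Choose a lift $\tilde x$ of every vertex $x$. For $v\in B(x,r)$, lift a shortest path from $x$ to $v$ so that it starts at $\tilde x$, and let $\sigma_x(v)$ be its endpoint. All closed paths of length at most $4r$ lift to closed paths. Hence $\sigma_x$ is well defined, it respects the lifting of edges, and there are elements $g_{xy}\in\Gamma$ with $\sigma_x=g_{xy}\sigma_y$ on the whole of $B(x,r)\cap B(y,r)$.

Put $\Omega_x=\{\mu:\mu(B(x,r))>2/3\}$. If $\Omega_x$, $\Omega_y$ and $\Omega_z$ have a common point, then the three balls have a common vertex, so $g_{xy}g_{yz}=g_{xz}$. This cocycle defines a $\Gamma$-covering of $\Omega(r)$. Over $X\cap\Omega_x$ the given covering has a section, obtained by lifting each simplex that meets $B(x,r)$ in agreement with $\sigma_x$. These sections have the transition elements $g_{xy}$, so the two coverings agree over $X$.
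\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
Choose $\epsilon_0=\epsilon_0(\delta)\le1/10$ such that
\[
\frac{1+\epsilon_0}{1-5\epsilon_0}\le1+\frac\delta4,\qquad\text{and}\qquad
25000\,\epsilon\log_2^3\frac1{5\epsilon}\le\sqrt\epsilon\quad\text{for }0<\epsilon\le\epsilon_0 .
\]
Note that $\beta\ge2$. We apply Proposition~\ref{proposition:morse} with
\[
m=n-1,\qquad\epsilon=\min(\tau,\epsilon_0),\qquad K=\tau/\epsilon,
\]
so that $\gamma=(2+10/\tau)/m$. Put $T=5K\exp\bigl((2+\delta/2)\tau+28\bigr)$. Since $K\le1+\tau/\epsilon_0$, the hypothesis on $R$ gives $T<\epsilon_0R$ when $C_\delta$ is large enough.

\emph{The steps stay short.} Suppose $P\in\mathcal W$ and $\ell(P)\le\epsilon_0R$. Consider the random integer $j=\max(1,\lceil\dist(x,y)/R\rceil)$. Then $\E j\le1+\epsilon_0$, and comparison with the distribution $2^{-j}$ gives $H(j)\le\E j\cdot\log2$. A ball of radius $jR$ has at most $\beta^j$ vertices, so
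\[
H(y\mid x)\le H(j)+\E j\cdot\log\beta\le(1+\epsilon_0)\log2\beta .
\]
Taking $U=x$ and $W=y$ in the definition of $\kappa$ gives $I(x;y)\le5\epsilon H(\mu)$. Since $H(\mu)=I(x;y)+H(y\mid x)$, we obtain
\begin{equation}
\label{equation:entropy}
H(\mu)\le(1+\delta/4)\log2\beta\le3m\tau .
\end{equation}
Also $\gamma\log2\beta\le2\tau+22$. So $\gamma H(\mu)\le(2+\delta/2)\tau+28$, and the definition of $\mathcal W$ gives $\ell(P)\le T$.

Thus the continuous function $\ell$ takes no value in $(T,\epsilon_0R]$ on $\mathcal W$. Let $\mathcal W_0$ be the path component of $\mathcal W$ containing the image of $X$, on which image $\ell\le2$. Then $\ell\le T$ and \eqref{equation:entropy} hold throughout $\mathcal W_0$.

\emph{The marginals are concentrated.} Let $P\in\mathcal W_0$, and let $x_0,x_1,\dots$ be the stationary Markov chain in which $(x_0,x_1)$ has law $P$. Put
\[
k=\Bigl\lceil\frac{2\log(300m\tau)}{\log(1/\epsilon)}\Bigr\rceil\ge1 .
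\]
By Proposition~\ref{proposition:mixing} with $\eta=5\epsilon$, and by \eqref{equation:entropy},
\[
I(x_0;x_k)\le\epsilon^{k/2}H(\mu)\le1/100 .
\]
By Pinsker's inequality, the law of $(x_0,x_k)$ is within $1/10$ of $\mu\otimes\mu$ in total variation. On the other hand $\E\dist(x_0,x_k)\le kT$, so $\dist(x_0,x_k)\le5kT$ with probability at least $4/5$. Hence two independent samples from $\mu$ are within distance $5kT$ with probability at least $7/10$. It follows that $\mu\in\Omega(5kT)$.

\emph{Conclusion.} Since $X$ is connected, the factorization of Proposition~\ref{proposition:morse} can be taken inside $\mathcal W_0$. Passing to marginals, we see that the inclusion $X\to\Omega(5kT)$ factors up to homotopy through a CW complex of dimension at most $n-1$. If $s>20kT$, then by Lemma~\ref{lemma:extension} the classifying map factors in the same way. By cellular approximation this contradicts essentiality. So $s\le20kT$.

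Finally, we have $1/\tau\le2n$, $\log(1/\epsilon)\ge\frac12\log(2+1/\tau)$, and $\log(300m\tau)\le C(1+\tau)\log n$. Therefore
\[
k\le C(1+\tau)\frac{\log n}{\log(2+1/\tau)} .
\]
The factor $(1+\tau)K$ in $kT$ is at most $e^{\delta\tau/2}$ times a constant depending on $\delta$, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes with distant antipodal vertices}
\label{section:construction}

As in \cite{aak}, we divide the coordinates into blocks, and a vertex of the polytope describes only a few blocks in full. The choice of these blocks must ensure that any $s-1$ consecutive vertices of a path describe a common large coordinate. The following lemma provides the rule. We write $[m]=\{1,\dots,m\}$, and $m_0$ is a large absolute constant.

\begin{lemma}
\label{lemma:selection}
Let $m\ge m_0$ and $2\le q\le2\log m$ be integers, and let $p=m^{-1/(2q+2)}$. To every linear order on $[m]$ one can assign a subset of $[m]$ of size at most $4pm$ with the following property. If a nonempty set $A$ is an initial segment of each of $q$ orders, then the $q$ assigned sets have a common element in $A$.
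\end{lemma}

\begin{proof}
Choose $m^3$ random sets $J_\alpha\subset[m]$, including each element in each set independently with probability $p$. Call a nonempty set of at most $q$ indices $\alpha$ \emph{bad for $A$} if the intersection of the corresponding sets $J_\alpha$ misses $A$.

If $|A|\ge pm$, a given index set is bad with probability at most $\exp(-p^{q+1}m)=e^{-\sqrt m}$, and these events are independent for disjoint index sets. So the probability that some such $A$ has $m$ pairwise disjoint bad index sets is at most $2^mm^{3qm}e^{-m\sqrt m}$. By Chernoff's bound, the probability that $|J_\alpha|>2pm$ for some $\alpha$ is at most $m^3e^{-pm/3}$. Both bounds tend to zero as $m\to\infty$, uniformly in $q$. Fix a choice for which neither event occurs.

For each $A$ with $|A|\ge pm$, let $E(A)$ be the union of a maximal family of pairwise disjoint bad index sets. Then $|E(A)|<qm$, and every bad index set meets $E(A)$. Given an order, choose an index $\alpha$ that lies outside $E(A)$ for all its initial segments $A$ of size at least $pm$. This is possible since $qm^2<m^3$. Assign to the order the union of $J_\alpha$ and its first $\lceil pm\rceil$ elements.

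A common initial segment $A$ of size less than $pm$ is contained in all $q$ assigned sets. For a larger one, the set of chosen indices avoids $E(A)$, so it is not bad for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:construction}]
Put $q=s-1$ and $m=\lceil\sqrt{n+1}\rceil$. If Lemma~\ref{lemma:selection} applies, take $p$ and the assignment from it. Otherwise put $p=1$ and assign $[m]$ to every order. In both cases the conclusion of the lemma holds and $p\le Cn^{-1/(4s)}$.

Divide the coordinates of $\R^{n+1}$ into $m$ nonempty blocks of size at most $m$. Let $t_j(x)$ be the maximum of $|x_i|$ over the $j$th block, and let $t(x)=\|x\|_\infty$. Put $M=8mq$ and $\nu=1/(4(n+1)M^2)$.

For each $a\in\{0,\frac1M,\dots,1\}^m$ fix an order on $[m]$ along which $a_j$ does not increase. Let $\mathcal I(a)$ be the union of the blocks assigned to this order, so that $|\mathcal I(a)|\le4pm^2$. For a vector $y=(y_i)_{i\in\mathcal I(a)}$ with entries in $\frac1q\Z\cap[-1,1]$ define
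\[
h_{a,y}(x)=\sum_{j=1}^m\bigl(2a_jt_j(x)+(1-a_j^2)t(x)\bigr)+\nu\sum_{i\in\mathcal I(a)}\bigl(2y_ix_i+(1-y_i^2)t(x)\bigr),
\]
and put $h=\max_{a,y}h_{a,y}$. The function $h$ is even and is positive away from the origin. Expanding $t$ and the $t_j$ as maxima, we write $h$ as the maximum of at most
\[
(M+1)^m(2q+1)^{4pm^2}(2m)^m(2n+2)\le\exp\bigl(Cn^{1-1/(4s)}\log s\bigr)
\]
linear functions. Their convex hull is a centrally symmetric $(n+1)$-dimensional polytope $\mathcal P$ with support function $h$.

If $t(x)=1$, then
\[
h_{a,y}(x)=\sum_j\bigl(1+t_j^2-(t_j-a_j)^2\bigr)+\nu\sum_{i\in\mathcal I(a)}\bigl(1+x_i^2-(x_i-y_i)^2\bigr).
\]
If in addition $h_{a,y}(x)=h(x)$, it follows that
\begin{equation}
\label{equation:rounding}
|x_i-y_i|\le\frac1{2q}\quad\text{for }i\in\mathcal I(a),\qquad|t_j(x)-a_j|\le\frac1M\quad\text{for all }j .
\end{equation}
The first bound holds because $y_i$ must be a nearest admissible value to $x_i$. If the second failed, moving $a_j$ to a nearest admissible value would increase the first sum by more than $3/(4M^2)$. Taking $y=0$ for the new $a$ would decrease the second term by at most $2\nu(n+1)=1/(2M^2)$, contradicting maximality.

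We claim that $\mathcal P$ has no sequence of vertices $v_0,\dots,v_q=-v_0$, repetitions allowed, in which consecutive vertices lie in a common facet. Suppose there is one. For $0\le k<q$ choose $x^k$ with $t(x^k)=1$ at which both $v_k$ and $v_{k+1}$ attain the maximum $h$, and put $x^q=-x^0$. For $1\le k\le q$, let $(a^k,y^k)$ be a pair from which $v_k$ arises. Then \eqref{equation:rounding} holds for this pair at both $x^{k-1}$ and $x^k$. In particular,
\[
|a^k_j-t_j(x^0)|\le\frac{2k-1}M<\frac1{4m}.
\]
One of the $m$ numbers $t_j(x^0)$ equals $1$. So there is an open interval $(b-\frac1{2m},b)\subset(\frac12,1)$ that contains none of them. The nonempty set $A=\{j:t_j(x^0)\ge b\}$ is then an initial segment of the orders of all of $a^1,\dots,a^q$. Hence some block with index in $A$ lies in every $\mathcal I(a^k)$. This block has a coordinate $i$ with $|x^0_i|>1/2$. But \eqref{equation:rounding} gives $|x_i^k-x_i^{k-1}|\le1/q$ for every $k$, so $2|x_i^0|=|x_i^q-x_i^0|\le1$. This contradiction proves the claim.

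Now perturb the vertices of $\mathcal P$ slightly and generically, preserving the central symmetry. The new polytope is simplicial, and the endpoints of each of its edges come from a common facet of $\mathcal P$. So its antipodal vertices are at edge-distance at least $q+1=s$. Since $s\ge3$, the antipodal quotient of its boundary is a simplicial complex. It triangulates $\R P^n$ and has systole at least $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aak}
K.~Adiprasito, S.~Avvakumov, and R.~Karasev.
A subexponential size triangulation of $\R P^n$.
\emph{Combinatorica}, 42(1):1--8, 2022.

\bibitem{abhk}
S.~Avvakumov, A.~Balitskiy, A.~Hubard, and R.~Karasev.
Systolic inequalities for the number of vertices.
arXiv:2106.10429, 2021.

\bibitem{chen-eldan}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
arXiv:2203.04163, 2022.

\bibitem{chm}
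\'E.~Colin de Verdi\`ere, A.~Hubard, and A.~de Mesmay.
Discrete systolic inequalities and decompositions of triangulated surfaces.
\emph{Discrete Comput. Geom.}, 53(3):587--620, 2015.

\bibitem{cover-thomas}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem{erdos}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{fhmnv}
F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti, and A.~Vasileuski.
A topological Figiel--Lindenstrauss--Milman theorem and its applications.
arXiv:2609.10402, 2026.

\bibitem{fmst}
N.~Friedman, O.~Mosenzon, N.~Slonim, and N.~Tishby.
Multivariate information bottleneck.
In \emph{Uncertainty in Artificial Intelligence}, 2001. arXiv:1301.2270.

\bibitem{gromov}
M.~Gromov.
Filling Riemannian manifolds.
\emph{J. Differential Geom.}, 18(1):1--147, 1983.

\bibitem{guth}
L.~Guth.
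Systolic inequalities and minimal hypersurfaces.
\emph{Geom. Funct. Anal.}, 19(6):1688--1692, 2010.

\bibitem{indyk}
P.~Indyk.
On approximate nearest neighbors under $\ell_\infty$ norm.
\emph{J. Comput. System Sci.}, 63(4):627--638, 2001.

\bibitem{milnor}
J.~Milnor.
\emph{Morse Theory}.
Princeton University Press, 1963.

\bibitem{nabutovsky}
A.~Nabutovsky.
Linear bounds for constants in Gromov's systolic inequality and related results.
arXiv:1909.12225, 2019.

\bibitem{papasoglu}
P.~Papasoglu.
Uryson width and volume.
\emph{Geom. Funct. Anal.}, 30(2):574--587, 2020.

\bibitem{zhang-yeung}
Z.~Zhang and R.~W. Yeung.
On characterization of entropy function via information inequalities.
\emph{IEEE Trans. Inform. Theory}, 44(4):1440--1452, 1998.

\end{thebibliography}

\end{document}
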